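\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\PP{{\mathbb P}}
\newcommand\eps{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\renewcommand{\setminus}{\smallsetminus}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[MD invariants do not detect Lipschitz normal embedding]{Moderately discontinuous invariants do not detect Lipschitz normal embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14B05 (primary), 32S25, 32S50, 51F30 (secondary)}

\begin{document}

\begin{abstract}
A complex analytic germ has moderately discontinuous (MD) homology and homotopy groups for both its inner and its outer metric. In every dimension at least two, we construct an isolated hypersurface singularity for which the identity map induces isomorphisms between all these groups, but which is not Lipschitz normally embedded. We also show that the inner MD fundamental group of a normal surface singularity which is not a cyclic quotient does not determine its inner geometry. This answers questions of Fern\'andez de Bobadilla, Heinze, Pe Pereira and Sampaio. Among rational surface singularities, MD homology does detect Lipschitz normal embedding.
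\end{abstract}

\maketitle

\section{Introduction}

Let $(X,0)$ be a closed subanalytic germ in a euclidean space. We write $d_{out}$ for the restriction to $X$ of the euclidean distance, and $d_{in}$ for the distance given by the lengths of paths in $X$.

Moderately discontinuous (MD) homology was defined by Fern\'andez de Bobadilla, Heinze, Pe Pereira and Sampaio in \cite{FHPS}, and MD homotopy by the first three of these authors in \cite{FHP}. For $d=d_{in}$ or $d_{out}$ and for each rate $b\in(0,\infty]$, these theories provide groups $MDH^b_k(X,d)$ and $MD\pi^b_k(X,d)$. They are built from cycles and spheres which may have gaps of size $o(t^b)$ at distance $t$ from the origin. They carry a lot of information in the complex setting: outer MD homology recognizes smooth germs among complex analytic germs, and it determines the Puiseux exponents of a plane branch (\cite{FHPS}). Both papers end by asking whether these groups also recognize the following property.

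\begin{definition}
The germ $(X,0)$ is \emph{Lipschitz normally embedded} (LNE) if the ratio $d_{in}/d_{out}$ is bounded on the pairs of distinct points of some neighbourhood of $0$ in $X$.
\end{definition}

The identity map of $X$ induces homomorphisms
\begin{equation}\label{eq:comp}
MDH^b_k(X,d_{in})\to MDH^b_k(X,d_{out}),\qquad
MD\pi^b_k(X,d_{in})\to MD\pi^b_k(X,d_{out}),
\end{equation}
and they are isomorphisms when $(X,0)$ is LNE. Problem 147 of \cite{FHPS} asks whether $X$ must be LNE when the homology maps are isomorphisms at every point of $X$. Nguyen found a real semialgebraic counterexample with a non-isolated singularity (\cite[Proposition 3.11]{Ng}). The problem is recorded in \cite[Section 1.6]{FP} as open both for isolated singularities and for complex analytic germs. The same question is asked in \cite{FHP} for the MD fundamental groups of a normal surface singularity. Our main result answers all of these versions.

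\begin{theorem}\label{thm:main}
For every $n\ge2$ there is an isolated hypersurface singularity $(X,0)\subset(\C^{n+1},0)$ which is not LNE, and for which the maps \eqref{eq:comp} are isomorphisms at every point, for all $b$, all $k$ and all coefficient groups. For $n=2$ one can take the surface
\[
(x^3+y^2z)(z-y)=z^5.
\]
\end{theorem}

The introduction of \cite{FHP} singles out two questions. One is the question above. The other asks whether the MD fundamental group of a normal surface singularity which is not a cyclic quotient determines its inner geometry, in the way that the fundamental group of its link determines its topology. Here the MD fundamental group means the whole diagram of groups $MD\pi_1^b(X,d_{in})$, with the homomorphisms from rate $b$ to rate $b'\le b$.

\begin{theorem}\label{thm:inner}
There are two weighted homogeneous normal surface singularities, not cyclic quotients, whose inner MD fundamental groups are isomorphic as diagrams, and which are not bilipschitz homeomorphic for the inner metric.
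\end{theorem}

In the positive direction, no rational singularity can serve in Theorem \ref{thm:main}.

\begin{theorem}\label{thm:rational}
A rational surface singularity is LNE if and only if the map $MDH^1_3(X,d_{in};\Z)\to MDH^1_3(X,d_{out};\Z)$ is surjective.
\end{theorem}

The proofs start from the comparison theorems of \cite{FHPS,FHP}. We recall them in Section \ref{sec:models} and deduce a criterion for a quotient of the link to compute the MD groups. In Sections \ref{sec:sis} and \ref{sec:sheets} we apply it to a class of superisolated singularities, by comparing the inner and outer distances between two sheets of a projection. Theorem \ref{thm:main} is proved in Section \ref{sec:main}, Theorem \ref{thm:inner} in Section \ref{sec:inner} and Theorem \ref{thm:rational} in Section \ref{sec:rational}.

\section{Models for MD invariants}\label{sec:models}

Throughout the paper $t>0$ is small. The constants implied by $O(\cdot)$ and $\asymp$ are independent of $t$ and of the points considered. Our links are connected, and we omit base points.

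For $b=\infty$ the definition of the MD groups does not involve the metric, and it gives the groups of the link. For $b<1$ all gaps are allowed for both metrics, so the maps \eqref{eq:comp} are again isomorphisms, and the homotopy groups are trivial. We therefore assume $1\le b<\infty$.

\subsection{Horn neighbourhoods}
Let $(Y,0)\subset(\R^N,0)$ be a closed subanalytic germ. Set $Y_t=\{p/t : p\in Y,\ \norm p=t\}$, and let $Y_t^\eps$ be the closed $\eps$-neighbourhood of $Y_t$ in $\R^N$.

By Hardt's triviality theorem, the distance function to $Y_t$ is a locally trivial fibration away from finitely many values, which are subanalytic functions of $t$. Hence, if $\alpha>0$ avoids a finite set and $\eps=t^\alpha$, then for each $C\ge1$ the inclusion $Y_t^\eps\subset Y_t^{C\eps}$ is a homotopy equivalence for small $t$. This homotopy type is that of the punctured horn neighbourhood
\[
\mathcal H=\{p\ne0:\operatorname{dist}(p,Y)\le\norm p^{1+\alpha}\}.
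\]
In these terms the comparison theorems read as follows.

\begin{theorem}[\cite{FHPS} for homology, \cite{FHP} for homotopy]\label{thm:horn}
Let $\alpha>b-1$ be rational and close enough to $b-1$. For $t$ small and $\eps=t^\alpha$ there are isomorphisms
\[
H_k(Y_t^\eps)\cong MDH_k^b(Y,d_{out}),\qquad \pi_k(Y_t^\eps)\cong MD\pi_k^b(Y,d_{out}),
\]
the first one with arbitrary coefficients.
\end{theorem}

The isomorphisms are the natural ones. A subanalytic cycle or sphere in the link of $\mathcal H$ is coned off, and then moved to $Y$ by a piecewise continuous subanalytic choice of nearest points. This moves each point $p$ by $o(\norm p^b)$, and any two such displacements give the same MD class.

It follows that the homomorphisms from rate $b$ to rate $b'\le b$ correspond to inclusions of neighbourhoods. Similarly, a norm preserving subanalytic Lipschitz map of germs acts on the MD groups as any subanalytic Lipschitz extension of it acts on the neighbourhoods.

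From now on, $\alpha$ and $\eps=t^\alpha$ are attached to $b$ as in Theorem \ref{thm:horn}.

\subsection{Quotients of the link}
Let $d$ be the inner or the outer metric of a complex germ $(X,0)$. A \emph{radius function} is a subanalytic $d$-Lipschitz function $\rho$ on $X$ with $\rho(p)\asymp\norm p$. We give the link $L_t=\rho^{-1}(t)$ the rescaled distance $d/t$, and we denote its closed balls by $B(p,r)$.

There is a subanalytic bilipschitz embedding $\Phi$ of $(X,d)$ in a euclidean space, with $\Phi(0)=0$. For $d_{in}$ this is the normal embedding theorem (\cite{BM}; see also \cite[Theorem 3.3]{Sa}). Replacing $\Phi$ by $(c\Phi,\sqrt{\rho^2-c^2\norm\Phi^2})$ with $c$ small, we get $\norm\Phi=\rho$. Then $L_t$ is identified with $Y_t$, where $Y=\Phi(X)$, by a uniformly bilipschitz map.

\begin{definition}\label{def:model}
A \emph{model} of $(X,d)$ at scale $\eps=t^\alpha$ is a family of closed equivalence relations on $L_t$, increasing with a parameter $\lambda\ge1$, whose quotient maps $q_\lambda\colon L_t\to M_\lambda$ have the following properties. In each of them the constants are fixed first, and $t$ is then taken small.
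\begin{itemize}
\item[(M1)] For $\lambda\le\lambda'$, the map $M_\lambda\to M_{\lambda'}$ is a homotopy equivalence.
\item[(M2)] For each $\lambda$, the fibres of $q_\lambda$ have diameter $O(\eps)$.
\item[(M3)] For all $\lambda,C$ there are $\lambda'\ge\lambda$ and $C'\ge C$ such that the map $q_\lambda(B(p,C\eps))\to q_{\lambda'}(B(p,C'\eps))$ is null-homotopic for every $p\in L_t$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:model}
Given a model and an integer $k$, we have $MDH^b_k(X,d)\cong H_k(M_1)$ and $MD\pi_k^b(X,d)\cong\pi_k(M_1)$ for small $t$. The maps \eqref{eq:comp} and the homomorphisms between different rates are induced by the quotient maps between the corresponding models, whenever the relations of the first model are contained in those of the second.
\end{proposition}

\begin{proof}
We use the classical induction on skeleta for locally contractible spaces (compare \cite{Pe}). Identify $L_t$ with $Y_t$. By (M2), the compact Hausdorff space $M_\lambda$ has a finite cover by open sets $U$ such that $q_\lambda^{-1}(U)$ has diameter $O(\eps)$. Choose points $p_U\in q_\lambda^{-1}(U)$ and a partition of unity $(\chi_U)$, and set $\phi_\lambda=\sum\chi_Up_U$. Then
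\[
\norm{\phi_\lambda(q_\lambda(p))-p}=O(\eps),
\]
so $\phi_\lambda$ maps $M_\lambda$ to some $Y_t^{C\eps}$.

Two maps to $Y_t^{C\eps}$ which differ by $O(\eps)$ are linearly homotopic in some $Y_t^{C'\eps}$. So the maps $\phi_\lambda$ are compatible, up to homotopy, with changes of $\lambda$, of the metric and of the scale. By Theorem \ref{thm:horn}, it remains to show that for each $k$ the map $\phi_1$ is $k$-connected for small $t$.

Let $F\colon D^k\to Y_t^{C\eps}$ and $G\colon\partial D^k\to M_1$ satisfy $\phi_1G=F|_{\partial D^k}$. Triangulate $D^k$ so finely that the image by $F$ of each simplex $\sigma$ lies within $(C+1)\eps$ of a point $p_\sigma\in L_t$. If $\sigma\subset\partial D^k$, then $G(\sigma)\subset q_1(B(p_\sigma,O(\eps)))$. Send each interior vertex $\sigma$ to $q_1(p_\sigma)$, and use (M3) to extend over the successive skeleta.

After $k$ steps we obtain an extension $G'\colon D^k\to M_{\lambda'}$ with $G'(\sigma)\subset q_{\lambda'}(B(p_\sigma,C'\eps))$, where $\lambda'$ and $C'$ do not depend on $t$, $F$ or $G$. Thus $\phi_{\lambda'}G'-F=O(\eps)$, and the relative homotopy class of $(F,G)$ becomes trivial when $\lambda$ and $C$ are increased by a fixed amount. Since increasing $\lambda$ and $C$ induces homotopy equivalences, this class was already trivial.
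\end{proof}

\section{Superisolated singularities}\label{sec:sis}

Let $n\ge2$, and let $f_\nu$ and $f_{\nu+1}$ be homogeneous polynomials on $\C^{n+1}$ of degrees $\nu$ and $\nu+1$. Following Luengo (\cite{Lu}), the germ $X=\{f_\nu=f_{\nu+1}\}$ is called \emph{superisolated} if $V=\{f_\nu=0\}\subset\PP^n$ has finitely many singular points $P_j$, $j\in I$, and $f_{\nu+1}$ vanishes at none of them. The blow-up of the origin of $X$ is then smooth, so the singularity is isolated.

We assume that each germ $(V,P_j)$ is analytically isomorphic to one of the form
\begin{equation}\label{eq:type}
y^2+g(x)=0,\qquad g(x)=x_1^{a_1}+\dots+x_{n-1}^{a_{n-1}},\quad a_i\ge2,
\end{equation}
with exponents depending on $j$, and we set $m_j=\min_i a_i$.

Fix $j$ and a linear form $z$ which does not vanish at $P_j$. Write the points over a neighbourhood of $P_j$ as $zu$, with $u$ in the hyperplane $\{z=1\}$. Then $X$ has equation $z=f_\nu(u)/f_{\nu+1}(u)$. A unit multiplying \eqref{eq:type} can be absorbed in the coordinates by taking roots. So there are local coordinates $(x,y)$ on this hyperplane in which $X$ is given by
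\begin{equation}\label{eq:chart}
y^2=h(x,z),\qquad\text{where } h(x,z)=z-g(x).
\end{equation}
Fix a small $r<1/2$ such that this description is valid for $\norm x\le2r$ and $z$ small.

By patching the functions $|z|$ with the euclidean norm, using a semialgebraic $C^2$ partition of unity on $\PP^n$, we obtain a homogeneous radius function $\rho$ which equals $|z|$ in each of these charts. On $L_t$ we then have $z=te^{i\theta}$, and the rescaled outer metric is uniformly equivalent to the euclidean metric in $(x,y,e^{i\theta})$.

Let $T_j\subset L_t$ be the part $\norm x\le r$ of the $j$-th chart. The map $\theta\colon T_j\to S^1$ is the Milnor fibration of $y^2+g(x)$. Outside the smaller sets $\norm x<r/2$, the manifolds $t^{-1}L_t$ converge in the $C^1$ sense to a compact part of the smooth locus of the link of the tangent cone. This link is the Hopf circle bundle over $V$.

\begin{lemma}\label{lem:notLNE}
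If some $m_j\ge3$, then $(X,0)$ is not LNE.
\end{lemma}

\begin{proof}
The points $(x,y,z)=(0,\pm\sqrt t,t)$ are at outer distance $O(t^{3/2})$. If $c$ is small, then $|h-t|\le t/2$ on the set where $\norm x\le ct^{1/m_j}$ and $|z-t|\le t/4$. Over this set $X$ consists of two disjoint sheets, each containing one of the two points. A path joining them must leave this set, so its length is at least $c't^{1+1/m_j}$ for some $c'>0$.
\end{proof}

For $n=2$ this is a case of the theorem of Misev and Pichon (\cite{MP}) that $X$ is LNE exactly when all the singular points of $V$ are ordinary.

\begin{definition}
For $J\subset I$, let $L^J$ be the quotient of $L_t$ obtained by collapsing each $T_j$, $j\in J$, onto a circle by the map $\theta$.
\end{definition}

\begin{proposition}\label{prop:sis}
Set $J_{in}=\{j\in I: b<1+1/m_j\}$. Set $J_{out}=I$ if $b<3/2$, and $J_{out}=\emptyset$ otherwise. Then the inner and outer MD groups of $(X,0)$ at rate $b$ are the homology and homotopy groups of $L^{J_{in}}$ and $L^{J_{out}}$ respectively. The maps \eqref{eq:comp} are induced by the quotient map $L^{J_{in}}\to L^{J_{out}}$.
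\end{proposition}

For the inner metric of a surface, models of this kind for the homology and the fundamental group are constructed in \cite{FHP} from the decomposition of \cite{BNP}. We also need the outer metric, the higher dimensions and the comparison map.

\begin{example}\label{ex:quartic}
For the surface of Theorem \ref{thm:main}, $V$ is the union of the cuspidal cubic $x^3+y^2z=0$ and the line $y=z$, which meet transversely at three points. The form $z$ vanishes neither at the cusp nor at these three nodes. We have $m_j=3$ at the cusp and $m_j=2$ at the nodes. So $J_{in}=J_{out}$ unless $4/3\le b<3/2$. In that range $J_{in}$ consists of the three nodes, and $J_{out}$ also contains the cusp.
\end{example}

\section{Inner and outer distances between sheets}\label{sec:sheets}

In this section we prove Proposition \ref{prop:sis}. When working in one chart we drop the index $j$. By \eqref{eq:chart}, $T$ is a double cover of $D\times S^1$, where $D=\{\norm x\le r\}$, branched along $h=0$. Let $\iota$ be the involution $y\mapsto-y$. Set
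\[
\psi(x)=\eps\sum_i(|x_i|+\eps)^{a_i-1},\qquad
\kappa=\begin{cases}\eps^2&\text{if }d=d_{out},\\ \min(\eps^2,\psi)&\text{if }d=d_{in}.\end{cases}
\]
We define $M_\lambda$ by identifying $p$ with $\iota(p)$, in each $T_j$, whenever $|h|\le\lambda\kappa$ at $p$. We will show that this is a model. Note that $\kappa=\eps^2$ on $\norm x\ge r/4$ for both metrics.

If $|z|=t$, then $\eps t\le\eps|h|+\eps|g|\le\eps|h|+\psi$. Hence for $x'-x=O(\eps)$ and $z'-z=O(\eps t)$ we have
\begin{equation}\label{eq:var}
\psi(x')\asymp\psi(x),\qquad h(x',z')-h(x,z)=O\big(\psi(x)+\eps|h(x,z)|\big).
\end{equation}
The paths used below lie in curves which belong to a fixed bounded subanalytic family. By the Cauchy--Crofton formula, such a path has length $O(\eps)$ as soon as it has euclidean diameter $O(\eps)$.

\subsection{The local conditions}

\begin{lemma}\label{lem:M2}
Condition {\rm (M2)} holds for both metrics.
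\end{lemma}

\begin{proof}
Suppose that $|h|\le\lambda\kappa$ at $p=(x,y,z)$. Then $y=O(\eps)$, which settles the outer case. In the inner case we also have $h=O(\eps(|x_i|+\eps)^{a_i-1})$ for some $i$. Keeping the other coordinates fixed, follow a path from $p$ with
\[
x_i(s)^{a_i}=x_i^{a_i}+sh(p),\qquad y(s)=y\sqrt{1-s},\qquad 0\le s\le1.
\]
It lies in $L_t$ and ends at a fixed point of $\iota$.

If $|x_i|\ge K\eps$ with $K$ large, then $|h|\le|x_i|^{a_i}/2$, and $x_i$ moves by $O(|h|/|x_i|^{a_i-1})=O(\eps)$. Otherwise $x_i^{a_i}$ and $h$ are both $O(\eps^{a_i})$, and $x_i(s)=O(\eps)$. So the path has length $O(\eps)$. Together with its image by $\iota$, it joins $p$ to $\iota(p)$.
\end{proof}

\begin{lemma}\label{lem:M3}
Condition {\rm (M3)} holds for both metrics.
\end{lemma}

\begin{proof}
Fix $\lambda$ and $C$, and set $B=B(p,C\eps)$. For either metric, $B$ is contained in the outer ball of the same radius. It suffices to find a null-homotopy of $B$, inside a ball of radius $O(\eps)$, which sends $\lambda$-equivalent points to $\lambda'$-equivalent points. In particular, if $q_\lambda$ is injective on $B$, it suffices to enclose $B$ in a cell of diameter $O(\eps)$.

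\smallskip\noindent
{\bf Case 1.} The point $p$ lies in none of the sets $\norm x\le r/2$.

Here $L_t$ has uniformly bilipschitz charts of fixed size, so we are done if $q_\lambda$ is injective on $B$. Otherwise $p$ is within $O(\eps)$ of some $T_j$, and $y(p)=O(\eps)$.

The complex Euler vector $(x_i/a_i)_i$ is tangent to $g^{-1}(0)$ and is not hermitian orthogonal to $x$. Hence
\begin{equation}\label{eq:transv}
dg \text{ is nonzero on the complex hyperplane }x^\perp,\text{ for }x\in g^{-1}(0)\setminus\{0\}.
\end{equation}
So $h$ and $\norm x$ are part of a real coordinate system on the base near the image of $p$. This gives uniformly bilipschitz coordinates $(y,\xi)$ on $L_t$, where $\xi$ is $\iota$-invariant and has $\norm x$ as one of its components. Contract $y$ linearly to $0$, and then contract $\xi$ linearly. As $\kappa$ is constant here, this respects the equivalence relation.

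\smallskip
In the remaining cases $\norm{x(p)}\le r/2$. Set $G=y^2+g(x)$. Its second derivatives are bounded, and $t=|G(p)|=O(\norm{\nabla G(p)})$. Fix $K$ large compared with $C$.

\smallskip\noindent
{\bf Case 2.} $\norm{\nabla G(p)}\ge K\eps$.

The relative variation of $\nabla G$ at distance $O(C\eps)$ from $p$ is $O(C/K)$. So we can solve $G=te^{i\theta}$ for the coordinate with the largest partial derivative. This encloses $B$ in the graph of a uniformly Lipschitz function over a convex box of size $O(\eps)$ in the other coordinates and $\theta$. We are done if $q_\lambda$ is injective on $B$.

Otherwise $y(p)=O(C\eps)$, so the coordinate we solved for is one of the $x_i$. We can choose the box symmetric in $y$, and the graph is then $\iota$-invariant. On it we have $y=O(\eps)$ and $\norm{\nabla g}\ge K\eps/2$, whence $\kappa\asymp\eps^2$. So for $\lambda'$ large, each point of the graph is $\lambda'$-equivalent to its image by $\iota$. The linear contraction of the box to a point with $y=0$ commutes with $\iota$, and gives the required homotopy.

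\smallskip\noindent
{\bf Case 3.} $\norm{\nabla G(p)}\le K\eps$.

Let $Q$ be a convex box of size $O(\eps)$ in the coordinates $(x,\theta)$ which contains the projection of $B$, and let $\widetilde Q\subset T$ be its preimage. Since $y(p)$, $\nabla g(p)$ and $t$ are $O(\eps)$, we have $h=O(\eps^2)$ on $Q$. So lifts to $\widetilde Q$ of segments of $Q$ have length $O(\eps)$. Fix a large constant $K'\ge K^2$.

Suppose first that $|h(p)|\le K'\kappa(p)$. Using \eqref{eq:var} in the inner case, we get $h=O(\kappa)$ on $Q$. For $\lambda'$ large, $q_{\lambda'}(\widetilde Q)$ is therefore homeomorphic to $Q$, hence contractible. Moreover $\widetilde Q$ has diameter $O(\eps)$ by Lemma \ref{lem:M2}. This gives (M3).

Suppose now that $|h(p)|>K'\kappa(p)$. Since $|h(p)|\le K^2\eps^2$, the metric is the inner one and $\kappa(p)=\psi(p)$. Along a path in $X$ which starts at $p$ and has length at most $2C\eps t$, the coordinate $x$ varies by $O(\eps)$ and $z$ varies by $O(\eps t)$. If $K'$ is large, \eqref{eq:var} gives $|h-h(p)|<|h(p)|$ along all such paths, and also on $Q$. So $B$ lies in one of the two disjoint sheets of $\widetilde Q$. This sheet is a cell of diameter $O(\eps)$ on which $q_\lambda$ is injective.
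\end{proof}

\subsection{The homotopy type of the quotient}
Let $A=\{|h|\le\lambda\kappa\}\subset D\times S^1$, and let $\widetilde A\subset T$ be its preimage. Thus $M_\lambda$ is obtained from $L_t$ by collapsing each $\widetilde A$ onto $A$. Set $\ell=2$ for the outer metric and $\ell=m$ for the inner one. We have $\kappa\ge\eps^\ell$ everywhere, and both $\kappa$ and $g$ are $O(\eps^\ell)$ where $x=O(\eps)$. We may assume $\alpha\neq1/\ell$.

\begin{lemma}\label{lem:type}
\begin{enumerate}
\item If $\alpha>1/\ell$, then $\widetilde A\to A$ is a homotopy equivalence.
\item If $\alpha<1/\ell$, then $\theta\colon q_\lambda(T)\to S^1$ is a homotopy equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Here $\eps^\ell=o(t)$. At a point of $A$ with $x=O(\eps)$ we would have $t\le|h|+|g|=O(\eps^\ell)$. Therefore $\eps/\norm x\to0$ uniformly on $A$.

On the open set $|x_i|>\norm x/n$, consider the vector field $(a_ix_i^{a_i-1})^{-1}\partial/\partial x_i$. A partition of unity combines these into a field $W$ near $A$ with $dg(W)=1$. By \eqref{eq:transv}, we can modify $W$ in the region $\norm x>r/2$ so that it is also hermitian orthogonal to $x$ near $\norm x=r$.

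The real flow of $hW$ fixes $\theta$, is tangent to the boundary of $D\times S^1$, and multiplies $h$ by $e^{-s}$ in time $s$. Where $\kappa$ is not constant, its rate of change along the flow is at most a constant times
\[
\max_{|x_i|>\norm x/n}|h|\,|x_i|^{1-a_i}\,\eps(|x_i|+\eps)^{a_i-2}=O(|h|\eps/\norm x)=o(|h|).
\]
So $|h|-\lambda\kappa$ does not increase, and the flow preserves $A$.

For fixed $t$ the speed of the flow decays exponentially. Letting $s\to\infty$, we get a strong deformation retraction of $A$ onto $\{h=0\}$. It lifts, by $y\mapsto e^{-s/2}y$, to a deformation retraction of $\widetilde A$ onto the same set. This proves (1).

(2) Here $t\le\lambda\kappa(0)$, so $\{0\}\times S^1\subset A$. For $s\in[0,1]$ set $s\cdot x=(s^{1/a_i}x_i)_i$, so that $g(s\cdot x)=sg(x)$. The function $s\mapsto\psi(s\cdot x)$ is a combination, with nonnegative coefficients, of powers $s^\beta$ with $0\le\beta<1$. So it is concave, and so is $s\mapsto\kappa(s\cdot x)$. For $(x,z)\in A$ we obtain
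\[
|h(s\cdot x,z)|\le s|h(x,z)|+(1-s)t\le\lambda\big(s\kappa(x)+(1-s)\kappa(0)\big)\le\lambda\kappa(s\cdot x).
\]
Thus, as $s$ decreases to $0$, a trajectory which has entered $A$ stays in $A$.

The proper map $q_\lambda(T)\to D\times S^1$ is bijective over $A$ and is an unbranched covering over its complement. So the deformation lifts uniquely to $q_\lambda(T)$. The lift is continuous over the complement of $A$ by the covering property, and over $A$ by properness. It retracts $q_\lambda(T)$ onto the circle $x=0$ and preserves $\theta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sis}]
Let $J$ be the set of indices for which case (2) of Lemma \ref{lem:type} occurs. As $\alpha$ is slightly larger than $b-1$, this is $J_{in}$ or $J_{out}$, according to the metric. Let $M'_\lambda$ be obtained from $M_\lambda$ by collapsing each $q_\lambda(T_j)$, $j\in J$, onto $S^1$. We have quotient maps
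\[
M_\lambda\longrightarrow M'_\lambda\longleftarrow L^J.
\]
The first is a pushout of the maps in Lemma \ref{lem:type}(2), and the second is a pushout of the maps in Lemma \ref{lem:type}(1). These pushouts are taken along cofibrations, since compact subanalytic pairs are triangulable. So both maps are homotopy equivalences.

The diagram commutes with increasing $\lambda$, which proves (M1). It also commutes with passing from the inner to the outer relation. We conclude by Lemmas \ref{lem:M2} and \ref{lem:M3} and Proposition \ref{prop:model}.
\end{proof}

\section{Isomorphic MD invariants do not imply LNE}\label{sec:main}

We now choose $V$ so that collapsing the additional pieces $T_j$ does not change the homotopy type.

\begin{lemma}\label{lem:circle}
If the exponents $2,a_1,\dots,a_{n-1}$ at $P_j$ are distinct primes, then $\theta\colon T_j\to S^1$ induces an isomorphism on integral homology. Consequently, so does $L^J\to L^{J\cup\{j\}}$ for every $J$.
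\end{lemma}

\begin{proof}
The fibre of $\theta$ has the homotopy type of a bouquet of $(n-1)$-spheres. The eigenvalues of the monodromy are the products $-\zeta_1\cdots\zeta_{n-1}$ with $\zeta_i^{a_i}=1$ and $\zeta_i\ne1$ (\cite[\S9]{Mi}). They have order $2a_1\cdots a_{n-1}$, which is not a prime power. The characteristic polynomial is thus a power of a cyclotomic polynomial whose value at $1$ is $1$. The first assertion follows from the Wang sequence, and the second from excision and the five lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Our examples are superisolated with some $m_j\ge3$, so they are not LNE by Lemma \ref{lem:notLNE}. At the points other than $0$ of a small representative they are smooth, so the maps \eqref{eq:comp} are isomorphisms there. By Proposition \ref{prop:sis}, it remains to show that $L^{J_{in}}\to L^{J_{out}}$ is a homotopy equivalence for every $b$.

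\smallskip\noindent
{\bf The case $n\ge3$.} Choose distinct odd primes $a_1,\dots,a_{n-1}$ and an integer $\nu>\max a_i$. Set
\[
f_\nu=y^2(z^{\nu-2}+c_0y^{\nu-2})+\sum_{i=1}^{n-1}x_i^{a_i}(z^{\nu-a_i}+c_ix_i^{\nu-a_i}),\qquad f_{\nu+1}=z^{\nu+1}.
\]
As the $c_i$ vary, the only base point of the hypersurfaces $V$ is $P=\{x=y=0\}$. By Bertini's theorem, $P$ is the only singular point of $V$ for general $c_i$. It is of type \eqref{eq:type}, since the factors in parentheses are units at $P$.

The link $L_t$ is simply connected because $n\ge3$ (\cite[Theorem 5.2]{Mi}). The map $\pi_1(T)\to\pi_1(S^1)$ is surjective, so $L^I$ is simply connected by van Kampen's theorem. By Lemma \ref{lem:circle} and Whitehead's theorem, $L_t\to L^I$ is a homotopy equivalence.

\smallskip\noindent
{\bf The case $n=2$.} Take the surface of Example \ref{ex:quartic}. Let $J$ be the set of the three nodes, and let $T$ be the piece corresponding to the cusp. We must show that $L^J\to L^I$ is a homotopy equivalence.

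We claim that $\pi_1(T)\to\pi_1(L^J)$ is trivial. By Ehresmann's theorem, the complement in $L_t$ of the interiors of the four pieces $T_j$ is the Hopf bundle over the complement in $V$ of small neighbourhoods of the singular points. This identification can be chosen to preserve $\theta$ on the boundary. At a node, collapsing by $\theta$ amounts to restoring the Hopf bundle over the neighbourhood of the node and then contracting that neighbourhood to a point.

So $L^J\setminus\operatorname{int}T$ is the union of two circle bundles, glued along three fibres. The first lies over the line and is a sphere $S^3$. The second lies over the cubic minus a neighbourhood of its cusp, which is a disc. It is therefore a solid torus, and its boundary is $\partial T$. The fundamental group of this solid torus is generated by a fibre, which we can take to lie in $S^3$. Hence $\pi_1(\partial T)$ has trivial image in $\pi_1(L^J)$.

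Now $T$ is the exterior of a trefoil knot, so $\pi_1(T)$ is normally generated by a meridian, which lies in $\partial T$. The claim follows.

Since $\pi_1(T)\to\pi_1(S^1)$ is surjective, van Kampen's theorem now shows that $\pi_1(L^J)\to\pi_1(L^I)$ is an isomorphism. The preimage of $T$ in the universal cover of $L^J$ is a disjoint union of copies of $T$, and the induced map of universal covers collapses each copy onto a circle by $\theta$. By Lemma \ref{lem:circle} and excision, this map is an isomorphism on homology. Whitehead's theorem completes the proof.
\end{proof}

\section{The MD fundamental group does not determine the inner geometry}\label{sec:inner}

In this section we prove Theorem \ref{thm:inner}. Each of our two surfaces has two thin zones. Collapsing the thinner one kills the loops of the other, whose rate is then invisible to the fundamental group.

\subsection{Construction}
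Let $E$ be an elliptic curve and $\mathcal L$ a line bundle of degree $2$ on $E$. It defines a double cover $E\to\PP^1$. For $e\in\{1,2\}$, choose a point $P\in E$ with ramification index $e$, and set
\[
R=\bigoplus_{k\ge0}H^0\big(E,\mathcal L^{k}(\lfloor 4k/7\rfloor P)\big),\qquad X_e=\operatorname{Spec}R.
\]
This is a normal weighted homogeneous surface (\cite{Pi}). It is obtained by contracting the zero section in the relative spectrum of $\bigoplus_k\mathcal L^{k}(\lfloor 4k/7\rfloor P)$, which over $E\setminus\{P\}$ is the total space of $\mathcal L^{-1}$. Its link is Seifert fibred over the torus $E$. So the fibre has infinite order in the fundamental group, and $X_e$ is not a cyclic quotient.

Choose a basis $z,z'$ of $R_1$ and a local coordinate $u$ at $P$ with $z'=zu^e$. Over a small disc $|u|\le r$, the relative spectrum is a part of the toric surface whose monomials are the $z^ku^i$ with $k\ge0$ and $7i+4k\ge0$. These monomials are generated by
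\[
u,\quad z,\quad v=z^2/u,\quad w=z^7/u^4,\qquad\text{with}\quad uv=z^2,\quad zw=v^4,\quad uw=zv^3.
\]

This chart does not depend on $e$. Choose an orientation preserving diffeomorphism of $E$ which matches the coordinates $u$ for $e=1$ and $e=2$. It lifts to a smooth bundle isomorphism which matches the trivializations $z$. We obtain a homeomorphism $X_1\setminus\{0\}\to X_2\setminus\{0\}$ covering a diffeomorphism of $E$.

\subsection{The inner metric}

\begin{lemma}\label{lem:metric}
For $r$ small, the inner length element of $(X_e,0)$ over $|u|\le r$ is equivalent to $|dz|+|dz'|+|dv|+|dw|$.
\end{lemma}

\begin{proof}
The length element is equivalent to $\sum|df|$, where $f$ runs through a set of homogeneous generators of $R$. The relations above give
\[
v\,du=2z\,dz-u\,dv,\qquad w\,du=v^3dz+3zv^2dv-u\,dw.
\]
So $|v\,du|+|w\,du|$ is at most a small multiple of $|dz|+|dv|+|dw|$. An element of $R_k$ with $k\ge2$ is a holomorphic function of $u$ times a monomial divisible by $v$ or $w$. This gives the upper bound.

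Conversely, line bundles of degree at least $2$ on $E$ have no base points. So $R$ contains $v$ and $w$ up to factors which are units in $u$. Together with $z$ and $z'$, these elements give the lower bound.
\end{proof}

Near any other point of $E$, in analogous coordinates, the length element is equivalent to $|dz|+|z||du|$ if the point is unramified. At a ramified point it is equivalent to $|dz|+|z|(|u|+|z|)|du|$, because $\mathcal L^2$ is very ample. The substitution $s=u(|u|+|z|)$ turns this, up to equivalence, into $|dz|+|z||ds|$. So away from $P$ the metric is locally that of a straight cone.

Take $\rho=\max(|z|,|v|,|w|)$ over $|u|\le r$. It equals $|z|$ near $|u|=r$. Extend it by a subanalytic $C^2$ hermitian norm on $\mathcal L^{-1}$ which equals the local function $|z|$ near each of the other ramified points. This is a radius function for $d_{in}$.

The part $S$ of $L_t$ over $|u|\le r$ is the union of the three sets below. On each of them, Lemma \ref{lem:metric} gives the length element of $X_e$ up to equivalence.
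\[
\begin{array}{lll}
N_1:&|z|=t,\ \ t\le|u|\le r,&\quad |dz|+(|z'|+|v|)\,|du/u|;\\[2pt]
N_2:&|v|=t,\ \ t^3\le|z|\le t,&\quad |dv|+(|z|+|w|)\,|dz/z|;\\[2pt]
N_3:&|w|=t,\ \ |v|\le t,&\quad |dv|+|dw|.
\end{array}
\]
The sets $N_1$ and $N_2$ are thickened tori, and $N_3$ is a solid torus. So $S$ is a solid torus, and $\arg w\colon S\to S^1$ is a homotopy equivalence.

Let $\theta=\arg z$ on $N_1$ and $\theta=\arg v$ on $N_2$. The fibres of $\theta$ in $N_i$ are annuli, and we write $\gamma_i$ for the class of their core circles. Since $w=v^4/z$, the class $\gamma_2$ generates $\pi_1(S)$ and $\gamma_1=\pm4\gamma_2$. Both are nontrivial in $\pi_1(L_t)$, because $S$ contains a Seifert fibre.

Define the \emph{width} $\omega$ to be $|z'|+|v|$ on $N_1$, $|z|+|w|$ on $N_2$, and $t$ elsewhere. These expressions are comparable where the pieces meet. On $N_1$ we have $\omega=t|u|^e+t^2/|u|$, and on $N_2$ we have $\omega=|z|+t^4/|z|$. So the minimum of $\omega$ on $N_i$ is comparable to $t^{b_i}$, where
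\[
b_1=\tfrac32\ \text{ if } e=1,\qquad b_1=\tfrac53\ \text{ if }e=2,\qquad b_2=2.
\]
The length elements above have two consequences, in which distances are not rescaled.
\begin{itemize}
\item[(a)] Around each $p\in L_t$, the surface $X_e$ has a uniformly bilipschitz euclidean chart of size comparable to $\omega(p)$, in which $L_t$ is a Lipschitz graph. On $N_1$ use $(z,\omega(p)\log u)$, and on $N_2$ use $(v,\omega(p)\log z)$.
\item[(b)] For $\eta=o(t)$, the set $\{\omega\le\eta\}$ meets each fibre of $\theta$ in a set of inner diameter $O(\eta)$, which is an annulus or a circle if it is nonempty. Indeed $\omega$ is the sum of an increasing and a decreasing exponential in $\log|u|$, respectively in $\log|z|$.
\end{itemize}

\subsection{The MD fundamental group}

\begin{proposition}\label{prop:pi1}
For $e=1,2$, the group $MD\pi_1^b(X_e,d_{in})$ is $\pi_1(L_t)$ if $b\ge2$, and $\pi_1(E)$ if $1\le b<2$. The homomorphisms between rates are identities or are induced by the projection $L_t\to E$.
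\end{proposition}

\begin{proof}
Let $M_\lambda$ be obtained by collapsing the sets $N_i\cap\{\omega\le\lambda\eps t\}$, $i=1,2$, by the maps $\theta$. The $i$-th set is a thickened torus if $b<b_i$, and is empty otherwise. Increasing $\lambda$ only adds collars to these sets, so (M1) holds. Condition (M2) follows from (b).

For (M3), fix $K$ large compared with $\lambda$ and $C$. If $\omega(p)\ge K\eps t$, then $B(p,C\eps)$ misses the collapsed sets, and by (a) it lies in a cell of rescaled diameter $O(\eps)$. Otherwise $B(p,C\eps)$ lies in a set
\[
N_i\cap\{\omega\le\lambda'\eps t,\ |\theta-\theta(p)|\le C''\eps\}.
\]
This set has rescaled diameter $O(\eps)$, and its image in $M_{\lambda'}$ is an arc. So we have a model, and its relations increase as $b$ decreases.

By Proposition \ref{prop:model} and van Kampen's theorem, $MD\pi_1^b$ is the quotient of $\pi_1(L_t)$ by the classes $\gamma_i$ with $b<b_i$. For $b\ge2$ there are none. For $b<2$ the class $\gamma_2$ is killed, and with it all of $\pi_1(S)$, including $\gamma_1$. The quotient of $\pi_1(L_t)$ by the normal closure of $\pi_1(S)$ is $\pi_1(E)$.
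\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inner}]
By Proposition \ref{prop:pi1}, the homeomorphism $X_1\setminus\{0\}\to X_2\setminus\{0\}$ constructed above gives an isomorphism between the two diagrams.

To distinguish the inner geometries we use fast loops, an idea which goes back to \cite{BF}. Let $\sigma(p)$ be the infimum of the lengths of the loops based at $p$ which are not null-homotopic in the punctured germ. By (a), $\sigma\ge c\,\omega$ for some $c>0$. The circles $\gamma_i$ show that $\sigma\asymp\omega$ on $N_1\cup N_2$.

Any inner bilipschitz homeomorphism of germs preserves $\sigma$ and $\rho$ up to bounded factors. So it preserves the following property: for every sequence $p_k\to0$ with $\sigma(p_k)=O(\rho(p_k)^{5/3})$, there are points $p'_k$ such that
\[
\sigma(p'_k)=O(\rho(p'_k)^2)\qquad\text{and}\qquad d_{in}(p_k,p'_k)=o(\rho(p_k)).
\]

The germ $X_1$ has this property. Indeed $b_1=3/2<5/3$, so the points $p_k$ eventually lie in $N_2$. By (b), each of them is within $O(\rho(p_k)^{5/3})$ of the narrowest circle of its annulus.

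The germ $X_2$ does not have it. Take $p_k$ on the narrowest circles of $N_1$, so that $\sigma\asymp\rho^{5/3}$ and $|z|=\rho$ at $p_k$. Points $p'_k$ with $\sigma=O(\rho^2)$ eventually lie in $N_2$ and satisfy $|z|=O(\rho^2)$. Since $z$ and $\rho$ are Lipschitz, they cannot be within $o(\rho(p_k))$ of $p_k$.
\end{proof}

\section{Rational singularities}\label{sec:rational}

\begin{remark}
Theorem \ref{thm:rational} does not extend to geometric genus one. The surface $x^3+y^2z=z^4$ is the minimally elliptic singularity $Q_{10}$. It is superisolated, and the only singular point of $V$ is a cusp. By Proposition \ref{prop:sis} and Lemma \ref{lem:circle}, all the homology maps in \eqref{eq:comp} are isomorphisms. By Lemma \ref{lem:notLNE}, it is not LNE.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:rational}]
If $(X,0)$ is LNE, the map is an isomorphism. Assume that $(X,0)$ is rational and not LNE, and let $Z$ be the fundamental cycle of its minimal resolution.

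We use two results of Neumann, Pedersen and Pichon. First, a rational singularity with reduced fundamental cycle is LNE (\cite[Theorem 1.2]{NPP}). Second, if the fundamental cycle of a rational singularity is not reduced, then some exceptional curve $E$ with $Z\cdot E<0$ has coefficient $k\ge2$ in $Z$ (\cite[Section 6]{NPP}). So such a curve $E$ exists here.

The maximal ideal pulls back to $\mathcal O(-Z)$, and its blow-up is normal (\cite{A,Ty}). So $E$ maps birationally onto a component $\Gamma$ of the projectivized tangent cone, and the resolution is isomorphic to the blow-up above a small general open disc $\Delta\subset\Gamma$. There we have coordinates $(u,\xi)$, with $E=\{\xi=0\}$, such that two general linear forms are $z=\xi^k$ and $zu$. Every coordinate function is a holomorphic multiple of $z$. Since $z\,d\xi=\xi\,dz/k$, the inner length element is equivalent to $|dz|+|z||du|$.

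Let $Y=\Phi(X)$ be as in Section \ref{sec:models}, for the inner metric and $\rho(p)=\norm p$. Let $K'$ and $K$ be the links of the tangent cones of $Y$ and $X$. For $\alpha$ small, the rescaled links are within Hausdorff distance $o(t^\alpha)$ of $K'$ and $K$. So by Theorem \ref{thm:horn}, the map in the statement is the map $H_3(K')\to H_3(K)$ induced by the limit $K'\to K$ of the rescalings of $\Phi^{-1}$.

The parts of the rescaled links of $Y$ over $\Delta$ are parametrized by $(u,\arg\xi)\in\Delta\times S^1$. By the form of the length element, these parametrizations are uniformly bilipschitz on compact sets. Hence, above $\Delta$, the map $K'\to K$ is the connected $k$-fold covering
\[
\Delta\times S^1\to\Delta\times S^1,\qquad (u,\arg\xi)\mapsto(u,k\arg\xi).
\]
An integral $3$-cycle of $K'$ has constant multiplicity along the connected open manifold $\Delta\times S^1$. So its image in $K$ has multiplicity divisible by $k$ above $\Delta$. The fundamental class of the circle bundle over $\Gamma$ has multiplicity $1$ there, and is therefore not in the image.
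\end{proof}

\end{document}
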